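\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dir}{\mathcal{E}}
\renewcommand{\phi}{\varphi}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}
\title{A short proof of the mixing time bounds for the supercritical percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $d\ge2$ and $p>p_c(\Z^d)$, the largest percolation cluster in $\{-n,\ldots,n\}^d$ has mixing time $\Theta(n^2)$ and Cheeger constant $\Theta(1/n)$. We give a short proof of this theorem of Benjamini and Mossel by averaging along disjoint open crossings of thin tubes. The proof counts no cutsets or lattice animals, and uses no isoperimetric inequality.
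\end{abstract}

\section{Introduction}

Simple random walk on a box of side $n$ in $\Z^d$ mixes in time of order $n^2$. A theorem of Benjamini and Mossel \cite{BM} says that this order survives supercritical percolation. Terminology is collected in subsection \ref{subsec:background}; general references are \cite{AF} for random walks and \cite{G} for percolation.

The usual route to the theorem is to take a subset of the cluster, study the shape of its boundary, and rule out all bad shapes by a union bound. In this paper the only union bound is over polynomially many rectangular boxes. One argument covers all $d\ge2$ and all $p>p_c(\Z^d)$.

The letters $c$ and $C$ denote positive constants which depend only on $d$ and $p$ and may change from line to line. An event holds a.a.s.\ if its probability tends to $1$ as $n\to\infty$.

\subsection{Main results}

Let $B_d(n)$ be the subgraph of $\Z^d$ induced on $\{-n,\ldots,n\}^d$. Perform bond percolation on it with parameter $p$, and let $\C=\C_d(n)$ be the open cluster with the most edges. The walk on $\C$ runs in continuous time, and jumps at rate $1$ to a uniformly chosen neighbor. Its total variation mixing time is $\tau_1$, and its Cheeger constant is $\phi$. We prove the following, which is Theorem 1.1 of \cite{BM}.

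\begin{Theorem}\label{thm:main}
For every $d\ge2$ and $p>p_c(\Z^d)$ there are constants $0<c<C<\infty$ such that a.a.s.
\[
cn^2<\tau_1(\C_d(n))<Cn^2
\qquad\mbox{and}\qquad
\frac cn<\phi(\C_d(n))<\frac Cn .
\]
\end{Theorem}

The idea is to route traffic along the coordinate directions, through tubes of width $\ell\approx\log^2n$. Each tube has order $\ell^{d-1}$ edge-disjoint open crossings, so for straight travel it is as good as a full tube, up to a constant. To enter a tube, leave it, or turn a corner, we use an arbitrary open path inside a cube of side $\ell$. This is wasteful, but it happens only $d+1$ times on a journey. Its cost, $\ell^d$, is therefore \emph{added} to the main term $n$ and does not multiply it. Consequently we need to know nothing about bottlenecks inside the small cubes.

The renormalization step of \cite{BM} has a gap, as recorded in \cite{MR,Pe}. Complete proofs of the isoperimetric estimates were given by Mathieu and Remy \cite{MR} and by Pete \cite{Pe}; see also \cite{Ba,BBHK}. The simplest proof of Theorem \ref{thm:main} known to us is Pete's. It starts from the fact that large cubes are likely to be good, in the sense defined below. It then uses the $*$-connectedness of boundaries in a box, the isoperimetric inequality for a box, the construction of a large connected set of bad blocks, a Peierls estimate, a counting argument for closing boundary edges, the bootstrap lemma of \cite{BM}, and a conductance profile bound \cite{LK,MP}. We also start from good cubes, but need none of these further steps. Apart from Proposition \ref{prop:good}, we use only Menger's theorem and elementary facts about reversible chains. The recent argument of \cite{DLRSV}, valid on all transitive graphs, treats anchored isoperimetry of the infinite cluster and not the finite box.

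Several of our ingredients come from earlier work. The closest is the planar case of \cite{MR}, where disjoint crossings of strips of logarithmic width are combined with a case analysis of the shape of a set. Such crossings serve as ``highways'' for routing in planar wireless networks in \cite{FDTT}. Comparing a function on the cluster with a coarse version of it by paths inside good cubes is a device of Armstrong and Dario \cite{AD}. Deriving isoperimetric and Nash inequalities from approximation by local averages is the method of \cite{CS,DS}. The sources of the crossing estimate are given in subsection \ref{subsec:tubes}. Our contribution is to combine these ideas so that the geometry of boundaries drops out in every dimension.

Section \ref{sec:proofs} contains the proof, and Section \ref{sec:remarks} records some by-products.

\subsection{Background}\label{subsec:background}

\noindent{\bf Bernoulli bond percolation.}
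Under $\P_p$ each edge of $\Z^d$ is open with probability $p$, independently of the others. The \emph{clusters} of a set $S\subset\Z^d$ are the components of the graph on $S$ formed by the open edges with both ends in $S$. Distances and diameters are measured in the sup norm.

A \emph{cube} of side $\ell$ is a translate of $\{1,\ldots,\ell\}^d$. Such a cube $\Lambda$ is \emph{good} if exactly one of its clusters has diameter at least $\ell/3$, and this cluster meets all $2d$ faces of $\Lambda$. We then denote this cluster by $K(\Lambda)$. The one fact about percolation which we quote is the standard estimate on good cubes, with its exponential rate.

\begin{Proposition}\label{prop:good}
For $d\ge2$ and $p>p_c(\Z^d)$ there is $\alpha>0$ such that, for all large odd $\ell$, a cube of side $\ell$ is good with probability at least $1-e^{-\alpha\ell}$.
\end{Proposition}

See \cite[Theorem 3.1]{Pi} and \cite[Theorem 5]{PP}, and \cite[Section 7.4]{G} for a textbook account. For $d\ge3$ the proposition comes from the slab theorem of Grimmett and Marstrand \cite{GM}, and for $d=2$ from exponential decay in the dual lattice.

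A \emph{tube} of width $\ell$ and length $L\ge\ell$ in the first direction is a translate of $\{1,\ldots,L\}\times\{1,\ldots,\ell\}^{d-1}$; tubes in the other directions are defined in the same way. A \emph{crossing} is a self-avoiding open path in the tube between its two end faces. The following observation, valid for $\ell\ge3$, will be used repeatedly.
\begin{itemize}
\item[$(*)$] If a tube of width $\ell$ contains a good cube $\Lambda$ of side $\ell$, then every crossing of the tube has at least $\ell-1$ edges in $K(\Lambda)$.
\end{itemize}
Indeed, the crossing has a subpath inside $\Lambda$ joining two opposite faces, and this subpath has diameter $\ell-1\ge\ell/3$.

\medskip
\noindent{\bf Mixing time, relaxation time and Cheeger constant.}
Let $G=(V,E)$ be a finite connected graph. The walk on $G$ is reversible with respect to $\pi(x)=\deg(x)/(2|E|)$. Let $\pi_x^t$ be its law at time $t$ when started from $x$, and let $d_V$ be total variation distance. Let $Q(A,A^c)$ be the number of edges between $A$ and $A^c$, divided by $2|E|$. Then
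\[
\tau_1=\inf\Big\{t:\max_{x,y}d_V(\pi^t_x,\pi^t_y)\le e^{-1}\Big\},
\qquad
\phi_A=\frac{Q(A,A^c)}{\pi(A)\pi(A^c)},
\qquad
\phi=\min_{\emptyset\ne A\ne V}\phi_A .
\]

For $f:V\to\R$ and an edge $e=\{x,y\}$ put $|\nabla f(e)|=|f(x)-f(y)|$. We write $\pi[f]$ for the mean of $f$, and
\[
\|f\|_q^q=\sum_{x\in V}\pi(x)|f(x)|^q,
\qquad
\|\nabla f\|_q^q=\frac1{|E|}\sum_{e\in E}|\nabla f(e)|^q .
\]
The Dirichlet form is $\dir(f,f)=\frac12\|\nabla f\|_2^2$. The relaxation time $\tau_2$, which is the inverse of the spectral gap, satisfies (see \cite{AF})
\begin{equation}\label{eq:relax}
\tau_1\ \ge\ \tau_2=\sup_{f\ \mathrm{nonconstant}}\frac{\|f-\pi[f]\|_2^2}{\dir(f,f)} .
\end{equation}

\section{Mixing times}\label{sec:proofs}

\subsection{Lower bounds}

The lower bound on $\tau_1$ and the upper bound on $\phi$ hold for every connected subgraph of positive density.

\begin{Lemma}\label{lem:lower}
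Let $G$ be a connected subgraph of $B_d(n)$ with at least $\rho n^d$ edges, where $\rho>0$, and let $\kappa=3^{d-1}d/\rho$. If $n\ge3\kappa$, then $\phi(G)\le5\kappa/n$ and $\tau_1(G)\ge n^2/(12\kappa)^2$.
\end{Lemma}

\begin{proof}
Every vertex has mass at most $d/(\rho n^d)$, so every hyperplane $\{x_1=j\}$ has mass at most $\kappa/n\le1/3$. Hence some $A=\{x_1\le j\}$ has $1/3\le\pi(A)\le2/3$. As $Q(A,A^c)\le\pi(x_1=j)\le\kappa/n$, we get $\phi_A\le5\kappa/n$.

Next let $f(x)=x_1$. The set where $|f-\pi[f]|\le n/(12\kappa)$ lies in at most $n/(6\kappa)+1\le n/(2\kappa)$ hyperplanes, so its mass is at most $1/2$. Thus $\|f-\pi[f]\|_2^2\ge\frac12n^2/(12\kappa)^2$. Since $\dir(f,f)\le\frac12$, the bound on $\tau_1$ follows from (\ref{eq:relax}).
\end{proof}

\subsection{Reduction to an approximation inequality}

The two remaining bounds follow from one statement, which is proved in subsections \ref{subsec:tubes}--\ref{subsec:average}. The function $f_s$ in it will be an average of $f$ over distances of order $sn$.

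\begin{Theorem}\label{thm:approx}
For $d\ge2$ and $p>p_c(\Z^d)$ there is $C_0$ such that a.a.s.\ the following holds. The cluster $\C$ has at least $n^d/C_0$ edges. For every $f:\C\to\R$ and $0<s\le1$ there is $f_s:\C\to\R$, constant if $s=1$, such that
\begin{align}
\|f_s\|_\infty&\le C_0\,s^{-d}\,\|f\|_1,\label{eq:sup}\\
\|f-f_s\|_q&\le C_0\,(sn+\log^{2d}n)\,\|\nabla f\|_q\qquad(q=1,2).\label{eq:approx}
\end{align}
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n$ be large and assume the conclusion of Theorem \ref{thm:approx}. Lemma \ref{lem:lower} gives $\tau_1>cn^2$ and $\phi<C/n$. Since $f_1$ is constant, (\ref{eq:approx}) gives
\begin{equation}\label{eq:poincare}
\|f-\pi[f]\|_q\le2\|f-f_1\|_q\le4C_0\,n\,\|\nabla f\|_q\qquad(q=1,2).
\end{equation}
For $q=1$ and $f={\bf1}_A$ this reads $\pi(A)\pi(A^c)\le4C_0\,n\,Q(A,A^c)$. Hence $\phi>c/n$.

For the upper bound on $\tau_1$ we use Nash's argument. Fix $x\in\C$, and let $f=\pi_x^t/\pi-1$ and $u=u(t)=\|f\|_2^2$. Then
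\[
\pi[f]=0,\qquad\|f\|_1\le2,\qquad0<u\le\frac1{\min\pi}\le Cn^d,\qquad u'=-2\dir(f,f)=-\|\nabla f\|_2^2 .
\]
Put $s=(4C_0/\sqrt u)^{1/d}$, so that $sn\ge c\sqrt n\ge\log^{2d}n$. We claim that
\[
\sqrt u\le4C_0\,sn\,\|\nabla f\|_2 .
\]
If $s>1$, this follows from (\ref{eq:poincare}). If $s\le1$, then $\|f_s\|_2\le\sqrt u/2$ by (\ref{eq:sup}), so $\sqrt u\le2\|f-f_s\|_2$, and the claim follows from (\ref{eq:approx}).

Squaring the claim and substituting the value of $s$ gives $u^{1+1/d}\le-Cn^2u'$, that is, $(u^{-1/d})'\ge c/n^2$. Therefore
\begin{equation}\label{eq:decay}
u(t)\le(Cn^2/t)^d .
\end{equation}
As $d_V(\pi_x^t,\pi)\le\frac12\sqrt{u(t)}$ and $x$ was arbitrary, $\tau_1<Cn^2$.
\end{proof}

\subsection{Crossings of tubes}\label{subsec:tubes}

We now show that a tube has many disjoint crossings even when it is very long. Estimates of this kind are known; see Kesten \cite[Theorem 11.1]{K} for $d=2$ and Th\'eret \cite{T} for general $d$. We give a direct proof. It adapts the planar rescaling argument and the sprinkling argument of \cite{ACCFR}, with $(*)$ in place of planarity. A similar splitting into independent parts is used for the contact process in \cite{SV}.

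\begin{Lemma}\label{lem:one}
Let $p>p_c(\Z^d)$. There is $\gamma>0$ such that, if $\ell$ is a large power of $3$ and $L\ge\ell$, a tube of width $\ell$ and length $L$ has a crossing with probability at least $1-L\exp(-\gamma\ell^{d-1})$.
\end{Lemma}

\begin{proof}
Let $a(\ell,L)$ be the probability that there is no crossing; it is nondecreasing in $L$. Put $D=3^{d-1}$. A tube of width $3\ell$ splits into $D$ disjoint tubes of width $\ell$, so
\begin{equation}\label{eq:wide}
a(3\ell,L)\le a(\ell,L)^D .
\end{equation}
Also, if $L$ is a multiple of $\ell$ and $j\ge2$, then
\begin{equation}\label{eq:long}
a(\ell,jL)\le(j-1)\big(a(\ell,2L)+e^{-\alpha L}\big).
\end{equation}
To see this, cut the tube into $j$ pieces of length $L$. A piece consists of $L/\ell$ disjoint cubes, so by Proposition \ref{prop:good} it contains no good cube with probability at most $e^{-\alpha L}$. Suppose that each of the $j-2$ inner pieces contains a good cube, and that each of the $j-1$ unions of two consecutive pieces has a crossing. By $(*)$ consecutive crossings are connected inside their common piece, so the whole tube has a crossing. This proves (\ref{eq:long}).

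Let $b_\ell=a(\ell,2\ell^{d-1})+\exp(-\alpha\ell^{d-1})$. By (\ref{eq:wide}), and by (\ref{eq:long}) with $L=\ell^{d-1}$ and $j=2D$,
\[
b_{3\ell}\le a(\ell,2D\ell^{d-1})^D+\exp(-\alpha D\ell^{d-1})
\le\big((2D-1)b_\ell\big)^D+b_\ell^D\le(2Db_\ell)^D .
\]
Since $D+2\le2D$, it follows that
\begin{equation}\label{eq:rec}
4D^2b_{3\ell}\le(4D^2b_\ell)^D .
\end{equation}

To start the recursion, note that a tube of width $\ell$ has a crossing if all the cubes of side $\ell$ in it are good. Indeed, if $\Lambda'$ is $\Lambda$ shifted by one step along the tube, then $K(\Lambda)$ contains a path in $\Lambda\cap\Lambda'$ of diameter at least $\ell-2\ge\ell/3$, and so meets $K(\Lambda')$. Hence $b_\ell\le(2\ell^{d-1}+1)e^{-\alpha\ell}\to0$.

Fix a large power $\ell_0$ of $3$ with $4D^2b_{\ell_0}\le e^{-1}$. For $\ell=3^k\ell_0$, iterating (\ref{eq:rec}) gives $b_\ell\le\exp(-D^k)=\exp(-(\ell/\ell_0)^{d-1})$. Finally, (\ref{eq:long}) gives $a(\ell,L)\le a(\ell,(L+1)\ell^{d-1})\le Lb_\ell$ for every $L\ge\ell$.
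\end{proof}

\begin{Lemma}\label{lem:many}
Let $p>p_c(\Z^d)$. There are $\beta,c>0$ such that, if $\ell$ is a large power of $3$ and $L\ge\ell$, a tube of width $\ell$ and length $L$ has at least $\beta\ell^{d-1}$ edge-disjoint crossings with probability at least $1-L\exp(-c\ell^{d-1})$.
\end{Lemma}

\begin{proof}
Choose $\delta\in(0,1)$ with $p'=(1-\delta)p>p_c(\Z^d)$, and let $\gamma$ be given by Lemma \ref{lem:one} for $p'$. Closing each open edge independently with probability $\delta$ turns $\P_p$ into $\P_{p'}$. Let $N$ be the maximal number of edge-disjoint crossings before this is done. By Menger's theorem some set of $N$ open edges meets every crossing, and these edges all get closed with conditional probability $\delta^N$. Thus
\[
\delta^{\beta\ell^{d-1}}\,\P_p[N<\beta\ell^{d-1}]\le\P_{p'}[\mbox{no crossing}]\le L\exp(-\gamma\ell^{d-1}).
\]
Now choose $\beta$ so that $\beta\log(1/\delta)=\gamma/2$.
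\end{proof}

\subsection{Covering the cluster}

From now on $n$ is large and $\ell$ is the least power of $3$ with $\ell\ge\log^2n$. The box $B_d(n)$ contains polynomially many cubes and tubes. By Proposition \ref{prop:good} and Lemma \ref{lem:many}, a.a.s.
\begin{itemize}
\item[(i)] every cube of side $\ell$ in $B_d(n)$ is good;
\item[(ii)] every tube of width $\ell$ in $B_d(n)$ has at least $\beta\ell^{d-1}$ edge-disjoint crossings.
\end{itemize}
We assume (i) and (ii). The rest of the proof is deterministic.

Cover $\{-n,\ldots,n\}$ by intervals $I_1,\ldots,I_m$ of $\ell$ integers each. The first starts at $-n$, and each later one is the previous one shifted by $\ell/3$, except that the last shift may be shorter, so that $I_m$ ends at $n$. Each integer lies in at most four intervals, so $2n+1\le m\ell\le4(2n+1)$. For $z\in\{1,\ldots,m\}^d$ put
\[
\Lambda_z=I_{z_1}\times\cdots\times I_{z_d},\qquad K_z=K(\Lambda_z).
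\]
A vertex or an edge lies in at most $4^d$ of these cubes. For each $x\in B_d(n)$, some $\Lambda_z$ contains all points of $B_d(n)$ within distance $\ell/3$ of $x$: in coordinate $i$, take the last interval that starts at or before $\max\{x_i-\ell/3,-n\}$.

If $z$ and $w$ differ in at most one coordinate, we write $[z,w]$ for the segment of indices from $z$ to $w$. The cubes $\Lambda_v$ with $v\in[z,w]$ form a tube, and each edge of this tube lies in one of them.

\begin{Lemma}\label{lem:cover}
Under {\rm(i)} and {\rm(ii)} the following hold.
\begin{itemize}
\item[\rm(a)] If $z$ and $w$ differ in at most one coordinate, then $K_z$ and $K_w$ are joined by at least $\beta\ell^{d-1}$ edge-disjoint open paths inside $\bigcup_{v\in[z,w]}\Lambda_v$.
\item[\rm(b)] Each $K_z$ has at least $c\ell^d$ vertices.
\item[\rm(c)] The vertex set of $\C$ is $\bigcup_zK_z$, and $\C$ has at least $cn^d$ edges.
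\end{itemize}
\end{Lemma}

\begin{proof}
Part (a) is immediate from (ii) and $(*)$. They also show that $K_z$ has at least $\beta\ell^{d-1}(\ell-1)$ edges, which gives (b).

By (a), all the $K_z$ lie in one cluster of $B_d(n)$. By (b), this cluster has at least $4^{-d}m^d\cdot c\ell^d$ vertices, and hence at least $cn^d$ edges. Now let $x$ be in any cluster of $B_d(n)$ of diameter at least $\ell$. Follow an open path from $x$ until it first reaches distance $\ell/3$ from $x$. This path lies in some $\Lambda_z$ and has diameter at least $\ell/3$, so $x\in K_z$. Thus $\bigcup_zK_z$ is the vertex set of a cluster, and every other cluster has diameter less than $\ell$, hence at most $d\ell^d$ edges. This proves (c).
\end{proof}

\subsection{Averaging along tubes}\label{subsec:average}

\begin{proof}[Proof of Theorem \ref{thm:approx}]
By Lemma \ref{lem:cover}(c), the number of edges of $\C$ is of order $n^d$, and so $cn^{-d}\le\pi(x)\le Cn^{-d}$ for all $x\in\C$. Norms of functions on $\{1,\ldots,m\}^d$ are taken with respect to the uniform probability measure. Given $f:\C\to\R$, define
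\[
F(z)=\frac1{|K_z|}\sum_{x\in K_z}f(x),
\qquad
g(z)=\sum_{e\subset\Lambda_z}|\nabla f(e)|,
\]
where $|K_z|$ is the number of vertices of $K_z$, and $e$ runs over edges of $\C$. We have $|K_z|\ge c\ell^d$, and $g(z)^q\le(d\ell^d)^{q-1}\sum_{e\subset\Lambda_z}|\nabla f(e)|^q$ by H\"older's inequality. The cubes have bounded overlap and $m^{-d}\le\ell^dn^{-d}$, so averaging over $z$ gives
\begin{equation}\label{eq:norms}
\|F\|_1\le C\|f\|_1,
\qquad
\|g\|_q\le C\ell^d\|\nabla f\|_q .
\end{equation}

Any two vertices of $K_z$ are joined by a self-avoiding open path in $\Lambda_z$. Hence
\begin{equation}\label{eq:local}
|f(x)-F(z)|\le g(z)\qquad(x\in K_z).
\end{equation}
Let $z$ and $w$ differ in at most one coordinate. By (\ref{eq:local}), each path $\Gamma$ from Lemma \ref{lem:cover}(a) gives $|F(z)-F(w)|\le g(z)+g(w)+\sum_{e\in\Gamma}|\nabla f(e)|$. These paths are edge-disjoint, so averaging over them yields the key estimate
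\begin{equation}\label{eq:key}
|F(z)-F(w)|\le g(z)+g(w)+\frac1{\beta\ell^{d-1}}\sum_{v\in[z,w]}g(v).
\end{equation}

Let $r=\lceil sm\rceil$, and partition $\{1,\ldots,m\}$ into intervals of between $r$ and $2r$ integers. Let $M_i$ be the operator which averages a function of $z$ over the $i$th coordinate, within the interval containing $z_i$. Averaging (\ref{eq:key}) over the corresponding points $w$ gives the pointwise bound
\[
|F-M_iF|\le g+\Big(1+\frac{2r}{\beta\ell^{d-1}}\Big)M_ig .
\]
Put $M=M_1\cdots M_d$. Each $M_i$ is a contraction for $\|\cdot\|_q$, and $F-MF=\sum_iM_1\cdots M_{i-1}(F-M_iF)$. Therefore
\begin{equation}\label{eq:coarse}
\|F-MF\|_q\le C(1+r\ell^{1-d})\|g\|_q .
\end{equation}

For each $x\in\C$ choose $z(x)$ with $x\in K_{z(x)}$, and set $f_s(x)=(MF)(z(x))$. If $s=1$ the partition has a single interval, so $f_1$ is constant. Every value of $MF$ is an average of $F$ over at least $r^d$ points, so $\|f_s\|_\infty\le(m/r)^d\|F\|_1\le Cs^{-d}\|f\|_1$. This is (\ref{eq:sup}).

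By (\ref{eq:local}), $|f(x)-f_s(x)|$ is at most the value of $g+|F-MF|$ at $z(x)$. Each fiber of the map $x\mapsto z(x)$ has mass at most $C\ell^dn^{-d}\le Cm^{-d}$. So (\ref{eq:coarse}) and (\ref{eq:norms}) give
\[
\|f-f_s\|_q\le C\big(\|g\|_q+\|F-MF\|_q\big)\le C(\ell^d+r\ell)\|\nabla f\|_q .
\]
Since $r\ell\le Csn+\ell$ and $\ell\le3\log^2n$, this is (\ref{eq:approx}).
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{Small sets}

Theorem \ref{thm:approx} also bounds the conductance of every set $A\subset\C$ with $0<\pi(A)\le1/2$, connected or not. Take $f={\bf1}_A$ and $s=\min\{1,(2C_0\pi(A))^{1/d}\}$. Then either $|f_s|\le1/2$ or $f_s$ is constant, and in both cases $\|f-f_s\|_1\ge\pi(A)/2$. By (\ref{eq:approx}), a.a.s.\ all such sets satisfy
\[
\phi_A\ge\frac{c}{n\,\pi(A)^{1/d}+\log^{2d}n}.
\]
This is the $d$-dimensional isoperimetric inequality for sets of at least $\log^{2d^2}n$ vertices. For connected sets, \cite{Pe} obtains it down to size $C\log^{d/(d-1)}n$. Our argument does not reach that threshold, which Theorem \ref{thm:main} does not require.

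\subsection{Final comments}

\begin{enumerate}
\item By reversibility and the Cauchy--Schwarz inequality, (\ref{eq:decay}) implies
\[
\max_{x,y}\Big|\frac{\pi_x^{2t}(y)}{\pi(y)}-1\Big|\le(Cn^2/t)^d .
\]
So we also recover the result of \cite{MR,Pe} that the $L^\infty$ mixing time is $\Theta(n^2)$.

\item Property (i) alone does not imply Theorem \ref{thm:main}. Start with all edges open, and close the edges between $\{x_1=0\}$ and $\{x_1=1\}$, except those whose other coordinates are all multiples of $\ell$. Every cube of side $\ell$ is then good, yet $\phi\le C/(n\ell^{d-1})$. It is property (ii) that removes the logarithmic loss.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ACCFR}
M. Aizenman, J. T. Chayes, L. Chayes, J. Fr\"ohlich and L. Russo,
On a sharp transition from area law to perimeter law in a system of random surfaces.
{\it Comm. Math. Phys.} {\bf 92} (1983), 19--69.

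\bibitem{AF}
D. Aldous and J. A. Fill,
{\it Reversible Markov Chains and Random Walks on Graphs}.
Unfinished monograph, 2002.

\bibitem{AD}
S. Armstrong and P. Dario,
Elliptic regularity and quantitative homogenization on percolation clusters.
{\it Comm. Pure Appl. Math.} {\bf 71} (2018), 1717--1849.

\bibitem{Ba}
M. T. Barlow,
Random walks on supercritical percolation clusters.
{\it Ann. Probab.} {\bf 32} (2004), 3024--3084.

\bibitem{BM}
I. Benjamini and E. Mossel,
On the mixing time of a simple random walk on the super critical percolation cluster.
{\it Probab. Theory Related Fields} {\bf 125} (2003), 408--420.

\bibitem{BBHK}
N. Berger, M. Biskup, C. E. Hoffman and G. Kozma,
Anomalous heat-kernel decay for random walk among bounded random conductances.
{\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 44} (2008), 374--392.

\bibitem{CS}
T. Coulhon and L. Saloff-Coste,
Isop\'erim\'etrie pour les groupes et les vari\'et\'es.
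{\it Rev. Mat. Iberoamericana} {\bf 9} (1993), 293--314.

\bibitem{DS}
P. Diaconis and L. Saloff-Coste,
Nash inequalities for finite Markov chains.
{\it J. Theoret. Probab.} {\bf 9} (1996), 459--510.

\bibitem{DLRSV}
S. Diskin, L. Lichev, R. R. Radhakrishnan, B. Sudakov and L. Verhoeven,
Anchored isoperimetry in percolation.
arXiv:2610.38941 (2026).

\bibitem{FDTT}
M. Franceschetti, O. Dousse, D. N. C. Tse and P. Thiran,
Closing the gap in the capacity of wireless networks via percolation theory.
{\it IEEE Trans. Inform. Theory} {\bf 53} (2007), 1009--1018.

\bibitem{G}
G. Grimmett,
{\it Percolation}, second edition. Springer, Berlin, 1999.

\bibitem{GM}
G. R. Grimmett and J. M. Marstrand,
The supercritical phase of percolation is well behaved.
{\it Proc. Roy. Soc. London Ser. A} {\bf 430} (1990), 439--457.

\bibitem{K}
H. Kesten,
{\it Percolation Theory for Mathematicians}. Birkh\"auser, Boston, 1982.

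\bibitem{LK}
L. Lov\'asz and R. Kannan,
Faster mixing via average conductance.
{\it Proc. 31st ACM STOC} (1999), 282--287.

\bibitem{MR}
P. Mathieu and E. Remy,
Isoperimetry and heat kernel decay on percolation clusters.
{\it Ann. Probab.} {\bf 32} (2004), 100--128. arXiv:math/0301213.

\bibitem{MP}
B. Morris and Y. Peres,
Evolving sets, mixing and heat kernel bounds.
{\it Probab. Theory Related Fields} {\bf 133} (2005), 245--266.

\bibitem{PP}
M. D. Penrose and A. Pisztora,
Large deviations for discrete and continuous percolation.
{\it Adv. in Appl. Probab.} {\bf 28} (1996), 29--52.

\bibitem{Pe}
G. Pete,
A note on percolation on $\Z^d$: isoperimetric profile via exponential cluster repulsion.
{\it Electron. Commun. Probab.} {\bf 13} (2008), 377--392. Corrected version (2016), arXiv:math/0702474.

\bibitem{Pi}
A. Pisztora,
Surface order large deviations for Ising, Potts and percolation models.
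{\it Probab. Theory Related Fields} {\bf 104} (1996), 427--466.

\bibitem{SV}
B. Schapira and D. Valesin,
Extinction time for the contact process on general graphs.
arXiv:1509.04133 (2015).

\bibitem{T}
M. Th\'eret,
On the small maximal flows in first passage percolation.
arXiv:math/0607252 (2006).

\end{thebibliography}
\end{document}
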